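\documentclass[12pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}

\title{A short proof of the edge bounds\\ for restricted matchstick graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{matchstick graph} is a plane graph in which every edge is a segment of length one. Geh\'er, Pach, Swanepoel and T\'oth estimated the maximum number of edges of such a graph on $n$ vertices when it has no triangle, and when it lies in a disk of radius $r$. We give short, self-contained proofs of both of their theorems. The two upper bounds come from a single pass through the rhombic faces.

For the disk, the argument gives at most $(2-\varepsilon(r))n+7r^2$ edges with $\varepsilon(r)=1/(20r+3)$, in place of an exponentially small constant. This order of magnitude is best possible.
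\end{abstract}

\section{Introduction}

A graph drawn in the plane with noncrossing unit segments as edges is a \emph{matchstick graph}. If, in addition, any two vertices are at distance at least one, it is a \emph{penny graph}. Harborth \cite{H74} showed that the largest number of edges of a penny graph on $n$ vertices is $\lfloor 3n-\sqrt{12n-3}\rfloor$, and Lavoll\'ee and Swanepoel \cite{LS24} extended this to all matchstick graphs. The bound is attained by pieces of the triangular lattice, which have many triangles and take up a lot of room. Geh\'er, Pach, Swanepoel and T\'oth \cite{GPST} asked what happens when either feature is ruled out.

\begin{problem}
How large is $e(n)$, the maximum number of edges of a triangle-free matchstick graph on $n$ vertices?
\end{problem}

For penny graphs, Swanepoel \cite{S09} conjectured that the answer is $\lfloor 2n-2\sqrt n\rfloor$, as given by the square lattice. Eppstein \cite{E18} obtained a bound of the form $2n-\Omega(\sqrt n)$, and a proof of the conjecture has just been announced by Stewart \cite{S26}. The first theorem of \cite{GPST}, stated here with an explicit additive constant, shows that matchstick graphs can have more edges.

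\begin{theorem}\label{thm:trianglefree}
For every $n\ge1$,
\[2n-\sqrt{2n}-4\le e(n)\le 2n-\frac{\sqrt2}{5}\sqrt n.\]
\end{theorem}

\begin{problem}
How large is $e_r(n)$, the maximum number of edges of a matchstick graph on $n$ vertices that lies in a disk of radius $r$?
\end{problem}

The second theorem of \cite{GPST} bounds $e_r(n)$ from above by $(2-c_2(r))n+O_r(1)$, where $c_2(r)=1/(20\cdot3^{10r^2})$. Its authors ask whether $c_2(r)$ can be taken of order $1/r$. We prove their theorem in this stronger form.

\begin{theorem}\label{thm:bounded}
For every $r>1$ and $n\ge1$,
\[\left(2-\frac1{\lceil 2r\rceil-1}\right)n-\lceil 2r\rceil\le e_r(n)\le\left(2-\frac1{20r+3}\right)n+7r^2.\]
\end{theorem}

The lower bound is the one proved in \cite[Proposition 4]{GPST}. (Its additive term is not displayed in \cite[Theorem 2]{GPST}, but some such term is needed, since $e_r(1)=0$.)

The two upper bounds have separate proofs in \cite{GPST}. The first uses chains of rhombi and a topological lemma of Geh\'er and T\'oth \cite[Claim 5]{GT} on the intersection of two chains; see also \cite{KS92,K93}. The second begins by destroying all triangles and fat rhombi. It then grows a monotone path from each edge, keeping its slopes under control, until the path reaches a face that is not a rhombus. Finally, it counts paths in an auxiliary graph, which causes the exponential loss.

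Besides Euler's formula, we keep one idea of \cite{GPST}: replacing the lower sides of a rhombus by its upper sides decreases the \emph{convexity number}, the number of pairs of edges whose slopes increase from left to right. This is a form of the classical connection between rhombic tilings and sorting \cite{E97}. Our contribution is to apply it just once, to the whole graph, using a set of edges that need not form a path, and to give the edges weights. Unit weights yield Theorem~\ref{thm:trianglefree}, and weighting each edge by its width yields Theorem~\ref{thm:bounded}. None of the other steps above is needed. The rhombi are visited in an order provided by an observation of Guibas and Yao \cite{GY80}, whose short proof we include.

\section{Triangle-free matchstick graphs}\label{sec:trianglefree}

We start with a construction that serves for the lower bounds of both theorems. Let $P=p_0p_1p_2\dots$ be a path of unit segments along which the $y$-coordinate strictly increases, and let $b$ be a positive integer. Take the first $n$ of the points
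\[v_{i,j}=p_i+(j,0)\qquad(i\ge0,\ 1\le j\le b)\]
in the lexicographic order of $(i,j)$. They occupy $a=\lceil n/b\rceil$ rows. Join each $v_{i,j}$ to $v_{i-1,j}$ if $i>0$, and to $v_{i,j-1}$ if $j>1$. The columns lie on disjoint horizontal translates of $P$ and the rows lie on distinct horizontal lines, so we obtain a matchstick graph $G(P,b,n)$. It has at least $2n-a-b$ edges.

\begin{proposition}\label{prop:trianglefree}
For every $n\ge1$, we have $e(n)\ge 2n-\sqrt{2n}-4$.
\end{proposition}

\begin{proof}
Put $u_\pm=\frac14(\pm\sqrt{15},1)$, and let $P$ repeat the steps $u_+,u_+,u_-,u_-$, so that $p_{i+4}=p_i+(0,1)$. Add to $G(P,b,n)$ the unit segments $v_{i,1}v_{i+4,1}$ for $i\equiv0\pmod4$ and $v_{i,b}v_{i+4,b}$ for $i\equiv2\pmod4$, whenever both endpoints are present. They join consecutive leftmost or consecutive rightmost points of the graph, so they cross nothing (Figure~\ref{fig:grid}). No two edges form an angle of $\pi/3$, so there is no triangle.

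We have added an edge for each even $i$ with $0\le i\le a-6$, hence at least $(a-5)/2$ edges. The total is at least
\begin{equation}\label{eq:count}
2n-\frac a2-b-\frac52.
\end{equation}
Now choose $b=\lceil\sqrt{n/2}\,\rceil$, for which $a\le\sqrt{2n}+1$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.6]
\foreach \j in {0,...,3}{
  \draw (\j,0) -- ++(1.936,0.5) -- ++(-1.936,0.5) -- ++(1.936,0.5)
               -- ++(-1.936,0.5) -- ++(1.936,0.5);
}
\foreach \i/\h in {0/0,1/1,2/2,3/1,4/0,5/1,6/2,7/1,8/0,9/1,10/2}{
  \draw (0.968*\h,0.25*\i) -- ++(3,0);
  \foreach \j in {0,...,3}{\fill (0.968*\h+\j,0.25*\i) circle (1.3pt);}
}
\draw[line width=1.6pt] (0,0)--(0,2) (4.936,0.5)--(4.936,2.5);
\end{tikzpicture}
\caption{The graph $G(P,4,44)$, with four added edges in bold.}\label{fig:grid}
\end{figure}

We turn to the upper bound. For now, let $G$ be any matchstick graph with $n\ge1$ vertices and $e$ edges. By a \emph{face} we mean a component of the complement of the union of the edges. A bounded face is a unit equilateral triangle, or a rhombus, or has at least five edges on its boundary. Suppose that $t$ faces are triangles and $q$ are rhombi, and put
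\[s=e-2q.\]
Each edge borders at most two faces, so $s\ge0$. By Euler's formula there are at least $e-n+1$ bounded faces, so $2e\ge5(e-n+1)-2t-q$. Equivalently,
\begin{equation}\label{eq:euler}
s\le5(2n-e)-10+4t.
\end{equation}
It remains to show that $s$ is large. For a rhombic face $R$, let $\varphi_R$ and $\psi_R$ be the angles from the $x$-axis to two adjacent sides of $R$.

\begin{lemma}\label{lem:main}
Suppose that $G$ has no vertical edge.
\begin{itemize}
\item[\textup{(a)}] We have $q\le\binom s2$.
\item[\textup{(b)}] If $G$ lies in a vertical strip of width $d$, then $\sum_R|\cos\varphi_R\cos\psi_R|\le ds$, where the sum is over all rhombic faces.
\end{itemize}
\end{lemma}

Let us first deduce the upper bound in Theorem~\ref{thm:trianglefree}. Suppose that $G$ is triangle-free, rotate it so that no edge is vertical, and put $k=2n-e$. By \eqref{eq:euler} we have $0\le s\le5k-10$, and in particular $k\ge2$. By part (a), $e=s+2q\le s^2$. Therefore
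\[2n=e+k\le(5k-10)^2+k\le25k^2,\]
that is, $k\ge\frac{\sqrt2}5\sqrt n$.\qed

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We regard rhombi as open sets. The \emph{shadow} of an edge or a rhombus is the interior of its projection to the $x$-axis. Each rhombus has two lower and two upper sides. From left to right, the lower sides have increasing slopes, and the upper sides have the same two slopes in reverse order. Call an edge \emph{free} if it is not an upper side of a rhombic face. No edge is an upper side of two faces, so exactly $s$ edges are free.

\smallskip
\emph{Ordering the rhombi} \cite{GY80}. The rhombi can be numbered $R_1,\dots,R_q$ so that the indices increase upwards along every vertical line. By induction, it is enough to find a rhombus with no other rhombus above it. Slide a vertical line from left to right. Being disjoint and convex, two rhombi never exchange their order on this line. Some rhombi are highest on the line just after it enters them; let $R$ be the last of these. Then $R$ stays highest until the line leaves it, since it could only be displaced by a later rhombus that is highest on entry.

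\smallskip
\emph{Passing through the rhombi.} We maintain a set $L$ of edges with pairwise disjoint shadows, initially empty. In round $i=1,\dots,q$ we do the following.
\begin{enumerate}
\item For each free lower side $\alpha$ of $R_i$, delete from $L$ the edges whose shadows meet that of $\alpha$, and \emph{insert} $\alpha$.
\item \emph{Flip} $R_i$: replace its two lower sides in $L$ by its two upper sides.
\end{enumerate}
Both steps keep the shadows disjoint. We have to check that a lower side $\beta$ of $R_i$ that is not free belongs to $L$ when it is needed. It is an upper side of some $R_h$ with $h<i$, so it entered $L$ in round $h$. If it were removed in a round $j$ with $h<j<i$, then some vertical line through the interior of $\beta$ would meet $R_j$. On this line $R_j$ would lie between $R_h$ and $R_i$, which is impossible, as these two rhombi touch along $\beta$. Nor is $\beta$ deleted in step~1 of round $i$, since the two lower sides of $R_i$ have disjoint shadows. Thus all $q$ flips can be carried out. There are at most $s$ insertions, since no edge is a lower side of two faces.

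\smallskip
\emph{Counting.} Give each edge $\alpha$ a weight $w(\alpha)\in[0,1]$ that depends only on its slope, and let
\[c(L)=\sum w(\alpha)w(\beta),\]
summed over all $\alpha,\beta\in L$ such that $\alpha$ is to the left of $\beta$ and has smaller slope. This quantity starts at $0$ and is never negative. A deletion does not increase it, and an insertion increases it by at most the total weight of the edges already in $L$. Flipping a rhombus with lower sides $\alpha,\beta$ interchanges two consecutive slopes in $L$, and so decreases $c(L)$ by exactly $w(\alpha)w(\beta)$. The total decrease caused by flips is at most the total increase caused by insertions.

For (a), let all weights be $1$. Each flip subtracts $1$. Only insertions enlarge $L$, so the $j$th insertion adds at most $j-1$. Hence $q\le\binom s2$.

For (b), let the weight of an edge be the length of its shadow. Flipping $R$ subtracts $|\cos\varphi_R\cos\psi_R|$. The edges of $L$ have disjoint shadows, so each insertion adds at most $d$.
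\end{proof}

\section{Bounded matchstick graphs}

The lower bound in Theorem~\ref{thm:bounded} comes from the flattened grid of \cite{GPST}, which we recall in the notation of Section~\ref{sec:trianglefree}.

\begin{proposition}\label{prop:bounded}
If $r>1$ and $b=\lceil2r\rceil-1$, then $e_r(n)>(2-1/b)n-\lceil2r\rceil$ for every $n\ge1$.
\end{proposition}

\begin{proof}
Let $P$ alternate between the steps $(\sqrt{1-\varepsilon^2},\varepsilon)$ and $(-\sqrt{1-\varepsilon^2},\varepsilon)$. Then $G(P,b,n)$ lies in a $b\times n\varepsilon$ rectangle. As $b<2r$, this rectangle fits in a disk of radius $r$ when $\varepsilon>0$ is small. The number of edges is at least $2n-\lceil n/b\rceil-b>(2-1/b)n-(b+1)$.
\end{proof}

For the upper bound, let $G$ lie in a disk of radius $r$, and define $n,e,t,q,s$ as before. Rotate $G$ so that no edge is horizontal or vertical. Apply Lemma~\ref{lem:main}(b) to $G$, and then to $G$ turned through a right angle. This gives
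\[\sum_R|\cos\varphi_R\cos\psi_R|\le2rs\qquad\text{and}\qquad\sum_R|\sin\varphi_R\sin\psi_R|\le2rs.\]
Every rhombic face $R$ satisfies
\begin{align*}
1&\le|\cos(\varphi_R-\psi_R)|+|\sin(\varphi_R-\psi_R)|\\
 &\le|\cos\varphi_R\cos\psi_R|+|\sin\varphi_R\sin\psi_R|+\operatorname{area}(R).
\end{align*}
Summing over $R$, we get $q\le4rs+\pi r^2$, and therefore
\begin{equation}\label{eq:disk}
e=s+2q\le(8r+1)s+7r^2.
\end{equation}
Put $K=2n-e+7r^2$. Comparing areas shows that $t\le4\pi r^2/\sqrt3<8r^2$, so \eqref{eq:euler} gives $s\le5K$. By \eqref{eq:disk},
\[2n=K+e-7r^2\le K+(8r+1)s\le(40r+6)K.\]
Thus $K\ge n/(20r+3)$, which is the upper bound in Theorem~\ref{thm:bounded}.\qed

\section{Concluding remarks}
\begin{enumerate}

\item It is conjectured in \cite[Section 4]{GPST} that $e(n)\le2n-\sqrt{2n}+O(1)$. This fails, because the graph of Proposition~\ref{prop:trianglefree} can be combined with the rhombic tiling of \cite[Proposition 3]{GPST} to give
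\[e(n)\ge2n-\sqrt{3n/2}-O(1).\]
Indeed, for large $n$ let $b=\lceil\sqrt{2n/3}\,\rceil$ and $m=n-\binom{b-1}2$, and carry out the construction of Proposition~\ref{prop:trianglefree} with $m$ vertices and $b$ columns. Move each $v_{i,j}$ to $p_i+z_j$, where $z_1\dots z_b$ is a path of unit segments with strictly decreasing slopes and $z_j$ is close to $(j,0)$. All edges keep their length. If the perturbation is small enough, no crossing appears, and no part of the graph lies vertically below the bottom row, which we call $Q$.

As long as $Q$ has two consecutive edges with decreasing slopes, complete them to a rhombus below $Q$ and reroute $Q$ along its lower sides. Each such step adds one vertex and two edges and transposes two consecutive slopes. There are $\binom{b-1}2$ steps, as the order of $b-1$ slopes gets reversed. The new edges are almost horizontal, so there is still no angle of $\pi/3$. We end with a triangle-free matchstick graph on $n$ vertices. By \eqref{eq:count}, its number of edges is at least
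\[2n-\frac m{2b}-b-3=2n-\frac n{2b}-\frac{3b}4-O(1)=2n-\sqrt{3n/2}-O(1).\]

\item According to \cite[Section 4]{GPST}, Winkler has raised the constant $\sqrt2/5$ in Theorem~\ref{thm:trianglefree} to $4\sqrt5/25$. Our argument does not recover this refinement. Does $(2n-e(n))/\sqrt n$ converge, and if so, to what limit?

\item By Theorem~\ref{thm:bounded}, for large $r$ and $n\to\infty$ the quantity $2-e_r(n)/n$ lies between about $1/(20r)$ and about $1/(2r)$. Is the flattened grid asymptotically optimal?

\end{enumerate}

\end{document}
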